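\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\G}{\Gamma}
\newcommand{\ox}{\otimes}
\newcommand{\dg}{\dagger}
\newcommand{\slr}{\mathfrak{sl}_r}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{The ranks of extreme bipartite states having positive partial transpose}
\author{Claude}
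\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE_r^{M,N}$ be the set of extreme PPT states of rank $r$ and local ranks $M,N\ge3$. Chen and Djokovi\'c proved that it is nonempty for $r=M+N-2$ and empty for $r\ge MN-1$. We prove that it is empty whenever $r$ exceeds
$\mu=\lfloor\sqrt{M^2N^2+1-(M+N-1)^2}\rfloor$.
For all but finitely many pairs $(M,N)$, we prove that it is nonempty for every $r$ from $M+N-2$ to $\mu$. In particular $\mu$ is the exact maximal rank of an extreme state, and this last assertion holds as soon as $\min(M,N)\ge40$. The states of large rank are deformations of separable states. The other ranks are obtained by gluing such states to product states.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=\C^M\ox\C^N$. By a \emph{state} we mean a nonzero positive semidefinite operator $\rho$ on $\cH$. It is an \emph{$M\times N$ state} if its reduced operators $\rho_A$ and $\rho_B$ have ranks $M$ and $N$. It is \emph{PPT} if $\rho^\G\ge0$, where $\G$ transposes the first factor. The pair $(\rank\rho,\rank\rho^\G)$ is its \emph{birank}. A PPT state is \emph{extreme} if it spans an extreme ray of the cone of PPT states. We write $\cE_r^{M,N}$ for the set of extreme $M\times N$ states of rank $r$.

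Chen and Djokovi\'c \cite{cd13} raised the problem of deciding which of these sets are nonempty. For $M,N\ge3$ they proved that
\[
\cE_{M+N-2}^{M,N}\ne\emptyset,\qquad \cE_r^{M,N}=\emptyset\quad(r\ge MN-1).
\]
The first assertion is part of a conjecture that Leinaas, Myrheim and Sollid \cite{lms10} drew from numerical searches in small dimensions. Another part says that no rank below $M+N-2$ occurs. That part is proved in \cite{cd13} for $\min(M,N)\le4$, and by Zhang and Zhu \cite{zz26} for real $\G$-invariant states. Assuming it, one gets the upper bound $r^2\le M^2N^2+1-(M+N-2)^2$, see \cite{cd13}.

This paper concerns the ranks $r\ge M+N-2$. Set
\begin{equation}\label{eq:mu}
\mu(M,N)=\left\lfloor\sqrt{M^2N^2+1-(M+N-1)^2}\right\rfloor .
\end{equation}

\begin{theorem}\label{thm:main}
$(N\ge M\ge3)$

(i) $\cE_r^{M,N}=\emptyset$ for $r>\mu(M,N)$.

(ii) If $M\ge40$, then $\cE_r^{M,N}\ne\emptyset$ for $r=\mu(M,N)$.

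(iii) There is an absolute constant $N_0$ such that, if $N\ge N_0$, then $\cE_r^{M,N}\ne\emptyset$ for every $r$ with $M+N-2\le r\le\mu(M,N)$.
\end{theorem}

Thus the problem is solved for all $r\ge M+N-2$, apart from finitely many pairs $(M,N)$. We do not settle (iii) for those pairs, and we do not treat the ranks below $M+N-2$.

The bound (i) needs no conjecture and is stronger than the conditional bound above. For example, it gives $21$ instead of $22$ when $(M,N)=(3,8)$. We have $\mu(N,N)=N^2-2$, while $\mu(M,N)=\sqrt{M^2-1}\,N+O(1)$ for fixed $M$. We also show that the inequality of Leinaas, Myrheim and Ovrum \cite{lmo07} for the birank is sharp on a whole arc (Theorem \ref{thm:largeM}).

Several ingredients come from earlier work. Our separable starting points are supported on the subspace of dimension $M+N-1$ spanned by a rational normal curve, which Johnston and Lovitz \cite{jl26} use in their study of Schmidt numbers. The dimension formula (\ref{eq:GR}) is the symmetry of the geometric rank, due to Kopparty, Moshkovitz and Zuiddam \cite{kmz20}. The idea of producing an extreme ray from one linear relation and one negative weight is Blekherman's \cite{b12}; see also \cite{bs17}.

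The paper is arranged as follows. Sec.~\ref{sec:prelim} collects the tools. In Sec.~\ref{sec:upper} we study kernels of PPT states of low rank and deduce (i). In Sec.~\ref{sec:large} we construct extreme states of rank close to $\mu(M,N)$ and prove (ii). In Sec.~\ref{sec:glue} we construct the remaining ranks and prove (iii). Sec.~\ref{sec:open} lists open problems. Two facts from algebraic geometry are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $n=MN$. The range of a matrix $X$ is $\cR(X)$ and its Moore--Penrose inverse is $X^+$. The standard basis vectors are $e_i=\ket i$, $i\ge0$. The space of traceless $r\times r$ matrices is $\slr$.

\subsection{Mathematics}

We use standard facts on dimensions of complex varieties, for which see \cite{h92}. For a complex vector space $\cL$ of $n_1\times n_2$ matrices, let
\[
\delta_\cL(k)=\dim\{W\in\cL:\rank W=k\},
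\]
with $\dim\emptyset=-\infty$. Let $X_r(\cL)$ be the variety of pairs $(U,V)$ of matrices, of sizes $r\times n_1$ and $n_2\times r$, such that $U\cL V\subseteq\slr$. The next two statements are proved in the Appendix.

\begin{proposition}\label{prop:count}
(i) If $\delta_\cL(k)<rk$ for all $k\ge1$, then the pairs $(U,V)$ for which $W\mapsto UW$ is injective on $\cL$ are dense in $X_r(\cL)$.

(ii) Assume that $\dim\cL\ge r^2-1$ and
\begin{equation}\label{eq:key}
\delta_\cL(k)-ak<(r-a)^2\qquad(k\ge0,\ 1\le a<r).
\end{equation}
Then $U\cL V=\slr$ for some $(U,V)$.
\end{proposition}

\begin{lemma}\label{le:trace}
Let $\{W_i\}$ be a Hilbert--Schmidt orthonormal basis of $\cL$ with $\sum W_iW_i^\dg\le gI$ and $\sum W_i^\dg W_i\le gI$. If $P,Q$ are orthogonal projectors with kernels of dimensions $p,q$, then
\[
\dim\{W\in\cL:\rank PWQ=k\}\le g(p+q+2k).
\]
In particular, $\delta_\cL(k)\le2gk$.
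\end{lemma}

\subsection{Quantum information}

The map $\G$ is a Hilbert--Schmidt isometry, and
\begin{equation}\label{eq:PT}
\tr(XY)=\tr(X^\G Y^\G),\qquad
\bra{x,y}X\ket{x',y'}=\bra{\bar x',y}X^\G\ket{\bar x,y'}.
\end{equation}
If $\rho$ is an extreme $M\times N$ state, so is $\rho^\G$. Hence, to realize a rank, it suffices to realize it as either entry of a birank.

For subspaces $R,S\subseteq\cH$, let $\cV(R,S)$ be the real space of Hermitian $X$ with $\cR(X)\subseteq R$ and $\cR(X^\G)\subseteq S$. Its dimension does not increase under small perturbations of $R$ and $S$ in their Grassmannians.

\begin{proposition}\label{prop:crit}
{\rm\cite{lmo07,agk10}} A PPT state $\rho$ is extreme if and only if $\cV(\cR(\rho),\cR(\rho^\G))=\R\rho$. The birank $(r,s)$ of an extreme state satisfies $r^2+s^2\le n^2+1$.
\end{proposition}

For a state $\sigma$ and a nonzero $z\in\cR(\sigma)$, put $h(\sigma,z)=z^\dg\sigma^+z$. This is the least $h$ such that $zz^\dg\le h\sigma$. The range of $\sigma-zz^\dg/h(\sigma,z)$ is $\cR(\sigma)\cap(\sigma^+z)^\perp$.

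Let $K\subseteq\cH$ have dimension $l$ and orthogonal projector $\Pi$. Define
\[
\cL(K)=\{(\Pi X+Y\Pi)^\G:\ X,Y\in\C^{n\times n}\},\qquad \dim\cL(K)=l(2n-l).
\]
A Hermitian $\rho$ satisfies $K\subseteq\ker\rho^\G$ exactly when $\tr(W\rho)=0$ for all $W\in\cL(K)$.

\begin{lemma}\label{le:load}
Lemma \ref{le:trace} applies to $\cL(K)$ with $g=N\|\Pi_B\|+M\|\Pi_A\|$ (operator norms).
\end{lemma}

\begin{proof}
Let $f$ run through an orthonormal basis of $K$. The matrices $W=(\ket f\bra{i,j})^\G$ form an orthonormal basis of a subspace $\cL_1\subseteq\cL(K)$. They satisfy
\[
WW^\dg=\ket i\bra i\ox(ff^\dg)_B,\qquad W^\dg W=(ff^\dg)_A^T\ox\ket j\bra j.
\]
So the two sums over this basis are $NI\ox\Pi_B$ and $M\Pi_A^T\ox I$. For the space $\cL_1^\dg$ of adjoints the two sums are interchanged. The orthogonal complement of $\cL_1$ in $\cL(K)$ consists of the matrices $((I-\Pi)Y\Pi)^\G$, and so lies in $\cL_1^\dg$. As the sums do not depend on the choice of orthonormal basis, the assertion follows.
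\end{proof}

\section{$M\times N$ PPT states of rank at most $M+N-2$}\label{sec:upper}

We show that the partial transpose of such a state has a large kernel. This replaces the conjecture used for the upper bound in \cite{cd13}.

\begin{lemma}\label{le:kernel}
If $\rho$ is an $M\times N$ PPT state of rank at most $M+N-2$, then $\dim\ker\rho^\G\ge N$.
\end{lemma}

\begin{proof}
Write $\rho=C^\dg C$ and $\rho^\G=D^\dg D$. By (\ref{eq:PT}),
\begin{equation}\label{eq:norm}
\|C(x\ox y)\|=\|D(\bar x\ox y)\|.
\end{equation}
It is therefore enough to show that the second factors of the product vectors in $\ker C$ span $\C^N$. Suppose that a nonzero linear form $\varphi$ vanishes on all of them.

Choose $x_*$ so that the map $y\mapsto C(x_*\ox y)$ has maximal rank. We claim that this map is injective; the argument is Moore's \cite{m77}. Let $C(x_*\ox b)=0$. By maximality, every $C(x\ox b)$ lies in $C(x_*\ox\C^N)$. It is also orthogonal to that space, since
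\[
\bra{x,b}\rho\ket{x_*,y}=\bra{\bar x_*,b}\rho^\G\ket{\bar x,y}=0.
\]
Hence $\C^M\ox b\subseteq\ker\rho$, and $b=0$.

Choose $y_*$ with $\varphi(y_*)=1$. The cone of product vectors is irreducible of dimension $M+N-1>\rank C$. So it contains an irreducible affine curve $Y$ through $x_*\ox y_*$ on which $C$ is constant.

Near any point of the smooth projective model of $Y$, the curve has a parametrization $t^{-p}x(t)\ox y(t)$, where $p\ge0$ and $x(t)=\sum x_it^i$, $y(t)=\sum y_jt^j$ converge. By (\ref{eq:norm}),
\[
\sum_{i,j}\bar t^{\,i}t^jD(\bar x_i\ox y_j)=O(|t|^p).
\]
The monomials $\bar t^{\,i}t^j$ are linearly independent, so $D(\bar x_i\ox y_j)=0$ for $i+j<p$. For these indices we get $C(x_i\ox y_j)=0$, and hence $\varphi(y_j)x_i=0$.

Thus the map $x\ox y\mapsto\varphi(y)x$ has no poles, and it is constant on $Y$. Consequently $Y\subseteq x_*\ox\C^N$. But $C$ is injective on this space and constant on $Y$, a contradiction.
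\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main} (i).}
Let $\rho$ be an extreme $M\times N$ state of birank $(r,s)$. If $s\ge M+N-1$, then $r\le\mu(M,N)$ by Proposition \ref{prop:crit}. Otherwise Lemma \ref{le:kernel}, applied to $\rho^\G$, gives $r\le n-N$. Then
\[
n^2-r^2\ge(2M-1)N^2>(M+N-1)^2,
\]
and again $r\le\mu(M,N)$. \hfill$\square$

\section{Extreme states of large rank}\label{sec:large}

In the first subsection we turn a solution of $U\cL(K)V=\slr$ into an extreme state. In the second we find such solutions. The states obtained have the following additional properties, which are needed only for the gluing in Sec.~\ref{sec:glue}.

\begin{definition}\label{def:att}
$(M\ge3)$ Let $\sigma$ be an extreme state on $\C^M\ox B$ with $\sigma_B>0$. For $j\in\{0,1,2\}$, with indices taken modulo $3$, let
\[
Z_j=\cR(\sigma)\cap({\rm span}\{e_{j-1},e_j\}\ox B).
\]
Let $\phi=(\bra0+\bra1+\bra2)\ox I$. We call $\sigma$ \emph{attachable} if

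(a) $h(\sigma,z)\le h(\sigma^\G,z)$ for some nonzero $z\in\cR(\sigma)\cap\cR(\sigma^\G)$;

(b) $\cR(\sigma)\cap(e_i\ox B)=0$ for $0\le i<M$;

(c) whenever $\zeta\in Z_j$, $\zeta'\in Z_{j+1}$ and $\phi(\zeta+\zeta')=0$, we have $\zeta=\zeta'=0$.
\end{definition}

\subsection{Deformation of separable states}

\begin{lemma}\label{le:base}
$(M\ge3)$ Let $d,l$ be integers with $1\le d\le N/4$ and $0\le l\le N+d(M-2)$. There is a separable $M\times N$ state $\rho_0$ of birank $(N+d(M-1),\,n-l)$ such that

(i) no nonzero $W\in\cL(\ker\rho_0^\G)$ satisfies $W\rho_0=\rho_0W=0$;

(ii) $\cR(\rho_0)+\cR(\rho_0^\G)=\cH$, and $h(\rho_0,z)<h(\rho_0^\G,z)$ for some nonzero $z$ lying in both ranges.
\end{lemma}

\begin{proof}
Write $N=\sum_{\alpha=1}^dN_\alpha$ and $l=\sum l_\alpha$, where $N_\alpha\ge4$ and $0\le l_\alpha\le M+N_\alpha-2$. Split $\cH$ into the blocks $\C^M\ox\C^{N_\alpha}$. In block $\alpha$ let
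\[
p_\alpha(x,y)=(1,x,\ldots,x^{M-1})^T\ox(1,y,\ldots,y^{N_\alpha-1})^T.
\]
Choose disjoint sets $T_\alpha\subset\C$ of $MN_\alpha-l_\alpha$ general points. Note that
\begin{equation}\label{eq:size}
|T_\alpha|-1\ge(M-1)(N_\alpha-1)\ge M+N_\alpha-1.
\end{equation}
Since the functions $\bar t^{\,i}t^j$ are linearly independent, general points have two properties:
\begin{itemize}
\item[(G1)] the vectors $p_\alpha(\bar t,t)$, $t\in T_\alpha$, are linearly independent;
\item[(G2)] a polynomial of bidegree at most $(M-2,N_\alpha-2)$ is zero if it vanishes at $(\bar t,t)$ for all but one $t\in T_\alpha$.
\end{itemize}
Both are invariant under translation, so we may assume that $0\in T_1$ and that no other point is real. Put
\[
\rho_0=\sum_\alpha\sum_{t\in T_\alpha}p_\alpha(t,t)p_\alpha(t,t)^\dg,
\qquad\mbox{so that}\qquad
\rho_0^\G=\sum_\alpha\sum_{t\in T_\alpha}p_\alpha(\bar t,t)p_\alpha(\bar t,t)^\dg.
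\]
Any $M+N_\alpha-1$ points of the curve $p_\alpha(t,t)$ form a basis of its span. With (G1), this gives the stated birank and the local ranks.

(i) Let $W$ satisfy the equations. Fix $\alpha,\beta$ and put
\[
w(x,y,x',y')=p_\alpha(x,y)^TWp_\beta(x',y').
\]
This polynomial vanishes for $x=y$ and for $x'=y'$. Hence $w=(x-y)(x'-y')w_1$. The compression of $W^\G$ to $\cR(\rho_0^\G)$ is zero. So for $t\in T_\alpha$ and $u\in T_\beta$ we have
\[
0=w(\bar u,\bar t,t,u)=-|t-u|^2\,w_1(\bar u,\bar t,t,u).
\]
Fix $t$ and let $u\ne t$ vary. By (G2), $w_1(x,\bar t,t,y')=0$ for all $x,y'$. Now let $t$ vary. By the complex conjugate of (G2), $w_1=0$. Thus every block of $W$ vanishes.

(ii) A linear form on block $\alpha$ is a polynomial in $x,y$. If it annihilates $\cR(\rho_0)$, it is divisible by $x-y$. If it also annihilates $\cR(\rho_0^\G)$, the quotient is zero by (G2). So the two ranges span $\cH$.

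For $z=p_1(0,0)$ we have $h(\rho_0^\G,z)=1$ by (G1). By (\ref{eq:size}), $z$ is in the range of $\rho_0-zz^\dg$, and so $h(\rho_0,z)<1$.
\end{proof}

\begin{proposition}\label{prop:deform}
Let $M,N,d,l$ be as in Lemma \ref{le:base}, and let $N+d(M-1)\le r\le n/2$. Assume that for some $l$-dimensional $K\subseteq\cH$ we have $\delta_{\cL(K)}(k)<rk$ for all $k\ge1$, and $U\cL(K)V=\slr$ for some $(U,V)$. Then there is an attachable $M\times N$ extreme state of birank $(r,n-l)$.
\end{proposition}

\begin{proof}
For matrices $F,F'$ of rank $l$ and sizes $n\times l$ and $l\times n$, let
\[
\cL(F,F')=\{(FX+YF')^\G:\ X\in\C^{l\times n},\ Y\in\C^{n\times l}\}.
\]
These spaces form a vector bundle of rank $l(2n-l)$, and $\cL(F,F^\dg)=\cL(\cR(F))$. Let $O$ be the set of $(F,F')$ for which, for every $k\ge1$, the cone of matrices of rank at most $k$ in $\cL(F,F')$ has dimension less than $rk$. It is Zariski open by semicontinuity, and nonempty by hypothesis.

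Let $T$ be the variety of all $(F,F',U,V)$ with $U\cL(F,F')V\subseteq\slr$. The points at which $W\mapsto UW$ is injective on $\cL(F,F')$ form a vector bundle over a Zariski open set of triples $(F,F',U)$. By Proposition \ref{prop:count} (i), this set is nonempty, and the closure $T'$ of the bundle contains every point of $T$ above $O$. The variety $T'$ is irreducible. The condition
\begin{equation}\label{eq:onto}
U\cL(F,F')V=\slr
\end{equation}
is Zariski open on $T'$, and by hypothesis it holds somewhere on $T'$. Any nonempty Zariski open condition on $U$ also holds on a dense open subset of $T'$.

Take $\rho_0$ from Lemma \ref{le:base}. Write $\rho_0=E^\dg E$, where $E$ consists of $\rank\rho_0$ independent rows followed by zero rows, $r$ rows in all. Let the columns of $F_0$ be a basis of $\ker\rho_0^\G$. Then $t_0=(F_0,F_0^\dg,E,E^\dg)\in T$.

At $t_0$, the differential of $(U,V)\mapsto\tr(UWV)$ vanishes only if $EW=0$ and $WE^\dg=0$. By Lemma \ref{le:base} (i), the equations defining $T$ therefore have independent differentials in $(U,V)$. So $T$ is a complex manifold near $t_0$, and its projection to $(F,F')$ is a submersion there. The points above $O$ are dense in this manifold. Hence $T=T'$ near $t_0$.

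The antiholomorphic involution $(F,F',U,V)\mapsto(F'^\dg,F^\dg,V^\dg,U^\dg)$ preserves $T$ and fixes the smooth point $t_0$. Its fixed points in any neighborhood of $t_0$ are therefore Zariski dense in $T'$. So there are points $(F,F^\dg,C,C^\dg)$ arbitrarily close to $t_0$ which satisfy (\ref{eq:onto}) and any prescribed nonempty Zariski open condition on $C$. Put $\rho=C^\dg C$.

We have $\rho^\G F=0$, and $\rho^\G$ has $n-l$ positive eigenvalues by continuity. Also $\rank C=r$ by (\ref{eq:onto}). Thus $\rho$ is an $M\times N$ PPT state of birank $(r,n-l)$. Any $X\in\cV(\cR(\rho),\cR(\rho^\G))$ has the form $C^\dg GC$, and $\tr(GCWC^\dg)=0$ for all $W\in\cL(F,F^\dg)$. By (\ref{eq:onto}), $G$ is a scalar matrix. Hence $\rho$ is extreme.

To prove (a), let $C'$ consist of the first $\rank\rho_0$ rows of $C$, and put $\rho'=C'^\dg C'\le\rho$. The operators $\rho'$ and $\rho^\G$ have constant ranks near $t_0$, and their ranges span $\cH$. So their Moore--Penrose inverses and the intersection of their ranges vary continuously. By Lemma \ref{le:base} (ii), this intersection contains a vector $z$ with $h(\rho,z)\le h(\rho',z)<h(\rho^\G,z)$.

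For (b) and (c), split $C=[C_0\ \cdots\ C_{M-1}]$ into $r\times N$ blocks. The range of $\rho$ consists of the vectors $\sum_ie_i\ox C_i^\dg v$. If $M\ge4$, then $r\le(M-2)N$. For general $C$, any $M-2$ blocks together have rank $r$, which gives (b) and $Z_j=0$. If $M=3$, then for general $C$ the kernels of $C_0^\dg$, $C_1^\dg$, $C_2^\dg$ and $(C_0+C_1+C_2)^\dg$ have dimension $r-N\le r/3$, and any three of them are independent. This gives (b) and (c).
\end{proof}

\subsection{Two families of extreme states}

Let $l_0=n-\mu(M,N)$. For $0\le l\le n$, the condition $l\ge l_0$ is equivalent to $l(2n-l)\ge(M+N-1)^2-1$. The first theorem is designed for large $M$, and the second for bounded $M$.

\begin{theorem}\label{thm:largeM}
$(N\ge M\ge3)$ Let $l_0\le l\le n/513$, $s=n-l$ and $r=\lfloor\sqrt{n^2+1-s^2}\rfloor$. Then there is an attachable $M\times N$ extreme state of birank $(r,s)$.
\end{theorem}

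\begin{proof}
Put $\lambda=l(2n-l)$. Then $r^2-1\le\lambda<r^2+2r$ and $M+N-1\le r\le n/2$. From $\lambda\ge1025\,l^2$ we get $r\ge32l$. From $2ln\ge\lambda\ge N^2$ we get $N/M\le2l$.

The vectors
\[
M^{-1/2}\sum_{k=0}^{M-1}e^{2\pi i\,jk/M}\ket{k,\ k+u\bmod N},\qquad0\le j<M,\quad0\le u<N,
\]
are orthonormal. Let $K$ be spanned by $l$ of them, with shifts $u=\lfloor tN/l\rfloor$, $0\le t<l$. This is possible since no shift occurs more than $M$ times. A cyclic interval of $M$ residues contains at most $lM/N+1$ shifts. Hence $\|\Pi_A\|=l/M$ and $\|\Pi_B\|\le l/N+1/M$. Lemmas \ref{le:trace} and \ref{le:load} give
\[
\delta:=\delta_{\cL(K)}(k)\le(4l+2N/M)k\le rk/4.
\]
This proves (\ref{eq:key}) for $a\ge r/4$. For $1\le a<r/4$ we have
\[
\delta-ak\le\delta(1-4a/r)\le(r+2)(r-4a)<(r-a)^2.
\]
By Proposition \ref{prop:count} (ii), $K$ satisfies the hypotheses of Proposition \ref{prop:deform}.

It remains to choose $d$. If $l\le M+N-2$, take $d=1$. Otherwise take $d=\lceil(l-N)/(M-2)\rceil$. Then $d\le l/(M-2)\le N/4$ and $N+d(M-1)\le3l\le r$.
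\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main} (ii).}
Let $M\ge40$ and $l=\lfloor n/513\rfloor$. Then $l\ge3.1N/M-1\ge2.1N/M$, and so $l(2n-l)\ge1.99\,ln>4N^2$. Hence $l_0\le n/513$, and Theorem \ref{thm:largeM} applies to $l_0$. \hfill$\square$

\begin{theorem}\label{thm:smallM}
Fix $M\ge3$ and $c>0$, and put $\gamma=M-\sqrt{M^2-1}$. Let $N$ be sufficiently large, and let $r,l$ be positive integers with
\[
M+N-1\le r\le N+c,\qquad l\le\gamma N+c,\qquad l(2n-l)\ge r^2-1.
\]
Then there is an attachable $M\times N$ extreme state of birank $(r,n-l)$.
\end{theorem}

\begin{proof}
We have $2M\gamma=1+\gamma^2$ and $\gamma\le3-\sqrt8<0.1716$. The last hypothesis forces $l\ge\gamma N$. Put $q=lM$. Then $q>N/2$, and $q/N\to(1+\gamma^2)/2$ as $N\to\infty$.

Let $K$ be spanned by the vectors $\sum_{k=0}^{M-1}\ket{k,\,tM+k}$, $0\le t<l$. With respect to $\C^N=\C^q\oplus\C^{N-q}$, the elements of $\cL(K)$ are the matrices
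\[
W=\begin{bmatrix}W_0&W_2\\W_1&0\end{bmatrix},
\]
where the three blocks vary independently as follows.
\begin{itemize}
\item $W_0$ runs through the space $\cL(K)$ formed in $\C^M\ox\C^q$. This space has dimension $\lambda_0=2q^2-l^2$, and Lemma \ref{le:load} gives $g=2l$ for it.
\item $W_2$ runs through the span of the matrices $\sum_k\ket{i,\,tM+k}\bra{k,j}$ with $j\ge q$. After reordering its rows and columns, $W_2=I_M\ox\Xi_2$ for an arbitrary $q\times(N-q)$ matrix $\Xi_2$.
\item Likewise $W_1=I_M\ox\Xi_1$ for an arbitrary $(N-q)\times q$ matrix $\Xi_1$.
\end{itemize}
For $q_1,q_2\le N-q$, let $\cL'$ be obtained from $\cL(K)$ by deleting rows and columns, so that $\Xi_1$ keeps $q_1$ rows and $\Xi_2$ keeps $q_2$ columns. Its dimension is $\lambda'=\lambda_0+q(q_1+q_2)$.

For $W\in\cL'$, let $\xi_i=\rank\Xi_i$ and $\xi=\xi_1+\xi_2$. Let $P$ and $Q$ project onto $\cR(W_2)^\perp$ and $\ker W_1$, and let $k_0=\rank PW_0Q$. Then $W$ has rank $k=M\xi+k_0$. Let $\delta$ be the dimension of the set of $W$ with given $\xi_1,\xi_2,k_0$. For large $N$ we have $2l\le0.35N$. So Lemma \ref{le:trace}, applied for fixed $W_1$ and $W_2$, gives
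\begin{equation}\label{eq:strata}
\delta\le\sum_{i=1}^2\xi_i(q+q_i-\xi_i)+\min\{\lambda_0,\ 0.35N(M\xi+2k_0)\}.
\end{equation}
The sum is at most $N\xi\le0.35NM\xi$. Hence $\delta\le0.7Nk$. Taking $q_1=q_2=N-q$, we obtain $\delta_{\cL(K)}(k)<rk$ for $k\ge1$.

Now choose $q_1+q_2$ minimal subject to $\lambda'\ge r^2-1$. Then $\lambda'<r^2+q$. As $N\to\infty$, we have $\lambda_0/N^2\to(1+\gamma^4)/2$ and $(q_1+q_2)/N\to1-\gamma^2$. Thus, for large $N$,
\[
q_i\le q\le0.52N,\qquad q_1+q_2\ge0.97N,\qquad\lambda_0\le0.51N^2,\qquad N\le r\le1.005N.
\]
We verify (\ref{eq:key}) for $\cL'$. It is clear for $a\ge0.7N$.

Let $1\le a\le N/4$. We have
\[
\xi_i(q+q_i-\xi_i)-3a\xi_i\le qq_i-(q_i-\xi_i)^2-3a\xi_i\le qq_i-3aq_i+9a^2/4.
\]
Bounding the minimum in (\ref{eq:strata}) by $\lambda_0$, we get $\delta-ak\le\lambda'-2.91aN+4.5a^2$. Therefore
\[
(r-a)^2-(\delta-ak)\ge a(0.9N-3.5a)-0.52N.
\]
The right side is concave in $a$, and for large $N$ it is positive at $a=1$ and at $a=N/4$.

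Let $a=xN$ with $1/4\le x\le0.7$. Bound the minimum in (\ref{eq:strata}) by the convex combination with weights $1-x/0.7$ and $x/0.7$. This gives
\begin{align*}
\delta-ak&\le(1-x/0.7)\lambda_0+(N-3a/2)\xi-\xi^2/2\\
&\le\left[0.51(1-x/0.7)+\tfrac12(1-3x/2)^2\right]N^2.
\end{align*}
The bracket is at most $(1-x)^2+(0.01-0.2x+x^2/8)$. The second summand is convex and negative at both ends of the interval. Hence $\delta-ak<(N-a)^2\le(r-a)^2$.

By Proposition \ref{prop:count} (ii), $U\cL'V=\slr$ for some $(U,V)$. Padding $U$ and $V$ with zeros gives $U\cL(K)V=\slr$. We conclude by Proposition \ref{prop:deform} with $d=1$.
\end{proof}

\begin{corollary}\label{cor:top}
There is an absolute constant $N_1\ge3$ with the following property. If $N\ge M\ge3$, $N\ge N_1$ and $\mu(M,N)-10M\le s\le\mu(M,N)$, then there is an attachable $M\times N$ extreme state $\sigma$ with $\rank\sigma^\G=s$.
\end{corollary}

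\begin{proof}
Since $l(2n-l)\ge ln$, we have $l_0\le4N/M+1$. If $M\ge6000$, then $l_0+10M\le n/513$ and Theorem \ref{thm:largeM} applies. For each of the finitely many other values of $M$ we have $l_0=\gamma N+O(1)$, and Theorem \ref{thm:smallM} applies with $r=M+N-1$.
\end{proof}

\section{Extreme states of intermediate rank}\label{sec:glue}

We first glue attachable states into a single extreme state. We then choose the pieces so as to obtain each required rank.

\subsection{Gluing}

Let $\tau_1,\ldots,\tau_m$ be PPT states, and put $R=\sum\cR(\tau_j)$ and $S=\sum\cR(\tau_j^\G)$. We say that the $\tau_j$ form a \emph{circuit} if
\begin{itemize}
\item[(C1)] $\dim R=\sum\rank\tau_j-1$ and $\dim S=\sum\rank\tau_j^\G-1$;
\item[(C2)] the $\tau_j$ form a basis of $\cV(R,S)$;
\item[(C3)] there are nonzero $z_j\in\cR(\tau_j)\cap\cR(\tau_j^\G)$ with $\sum z_j=0$ and $h(\tau_j,z_j)\le h(\tau_j^\G,z_j)$.
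\end{itemize}

\begin{lemma}\label{le:circuit}
Let the $\tau_j$ form a circuit whose sum is an $M\times N$ state. Assume that $\tau_1$ and $\tau_2$ are $\G$-invariant pure product states, with nonparallel first factors and nonparallel second factors. Then some real linear combination $\rho$ of the $\tau_j$ is an extreme $M\times N$ state with $\rank\rho^\G=\dim S-1$.
\end{lemma}

\begin{proof}
We may assume that $\tau_1=z_1z_1^\dg$. Let $\tau=\sum_{j>1}\tau_j$. By (C1) and (C3), the ranges of the $\tau_j$, $j>1$, are independent, and so are those of the $\tau_j^\G$. Hence
\[
h(\tau,z_1)=\sum_{j>1}h(\tau_j,z_j)\le\sum_{j>1}h(\tau_j^\G,z_j)=h(\tau^\G,z_1)=:h.
\]
Thus $\rho=\tau-\tau_1/h$ is PPT, and $\cR(\rho^\G)=S\cap\kappa^\perp$ with $\kappa=(\tau^\G)^+z_1$. We have $\tau_1^\G\kappa=hz_1$, and $\tau_j^\G\kappa=-z_j$ for $j>1$. As each $\tau_j^\G\ge0$, it follows that $\kappa^\dg z_j\ne0$ for all $j$.

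Let $X\in\cV(\cR(\rho),\cR(\rho^\G))$. By (C2), $X=\sum c_j\tau_j$. The equation $X^\G\kappa=0$ reads $\sum_{j>1}(c_1h+c_j)z_j=0$. So $c_j=-c_1h$ for all $j>1$, and $X\in\R\rho$. Thus $\rho$ is extreme.

Suppose that $x^\dg\ox I$ vanishes on $\cR(\rho^\G)$ for some $x\ne0$. On $S$ this map then has the form $\zeta\mapsto(\kappa^\dg\zeta)y$. Here $y\ne0$, because $\sum\tau_j$ is an $M\times N$ state. So the second factors of $z_1$ and $z_2$ are both parallel to $y$, a contradiction. Hence $\rank\rho_A=M$, and similarly $\rank\rho_B=N$.
\end{proof}

\begin{proposition}\label{prop:glue}
$(M,N\ge3)$ Let $\C^N=\C^3\oplus\bigoplus_\alpha B_\alpha$ be an orthogonal decomposition. Let $\sigma_\alpha$ be an attachable state on $\C^M\ox B_\alpha$, and let $A_\alpha=\cR((\sigma_\alpha)_A)$. Assume that any two distinct indices can be ordered as $\alpha,\beta$ so that
\begin{equation}\label{eq:cross}
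\cR(\sigma_\alpha)\cap(A_\beta\ox B_\alpha)=0.
\end{equation}
Then there is an extreme $M\times N$ state of rank
\[
M+N-2+\sum_\alpha(\rank\sigma_\alpha^\G-\dim B_\alpha).
\]
\end{proposition}

\begin{proof}
In the first three steps we build a family satisfying (C1) and (C2). In the last step we perturb it into a circuit.

\emph{Step 1: a hexagon.} With indices modulo $3$, consider the six product vectors
\[
e_i\ox(e_i-e_{i+1}),\qquad(e_i-e_{i+1})\ox e_{i+1},\qquad i=0,1,2.
\]
Their sum is zero. View the cells $(i,i)$ and $(i,i+1)$ as the vertices of a hexagon, two cells being adjacent if they share a row or a column. The six vectors are its oriented edges. They span the $5$-dimensional space $R_1$ of vectors supported on these cells whose coordinates sum to zero.

Let $X\in\cV(R_1,R_1)$. The six cells contain no $2\times2$ rectangle. By (\ref{eq:PT}), the off-diagonal entries of $X$ therefore vanish except between adjacent cells. The row sums of $X$ are zero, so these entries have the same imaginary part on all six oriented edges. The same is true for $X^\G$. But $\G$ conjugates the entries on alternate edges, so $X$ is real. It follows that the projectors onto the six vectors form a basis of $\cV(R_1,R_1)$.

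\emph{Step 2: the other directions of $\C^M$.} For $3\le i<M$ choose pairwise nonparallel $b_i\in\R^3$ with no zero coordinate. Let $R_2$ be the span of $R_1$ and the vectors $e_i\ox b_i$. Every row of the $3\times3$ array has a cell outside the hexagon, so
\begin{equation}\label{eq:line}
R_2\cap(\C^M\ox b_i)=\C\,e_i\ox b_i.
\end{equation}
Let $X\in\cV(R_2,R_2)$, $i\ge3$ and $y\perp b_i$. Since $e_i\ox y\perp R_2$, (\ref{eq:PT}) gives $\bra{x,y}X\ket{i,y'}=0$ for all $x,y'$. By (\ref{eq:line}), $X$ maps $e_i\ox\C^3$ into $\C\,e_i\ox b_i$. With Step 1, this shows that the projectors onto our $M+3$ product vectors form a basis of $\cV(R_2,R_2)$.

\emph{Step 3: the states $\sigma_\alpha$.} Let $R=R_2\oplus\bigoplus\cR(\sigma_\alpha)$ and $S=R_2\oplus\bigoplus\cR(\sigma_\alpha^\G)$. We claim that every $X\in\cV(R,S)$ is block diagonal with respect to the decomposition of $\C^N$.

If $x\perp A_\beta$, then $\bar x\ox B_\beta\perp S$. By (\ref{eq:PT}), the columns of the $(\alpha,\beta)$ block of $X$ lie in $\cR(\sigma_\alpha)\cap(A_\beta\ox B_\alpha)$. So these blocks vanish for $\alpha\ne\beta$, by (\ref{eq:cross}) and Hermiticity.

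Write the block mapping $\C^M\ox\C^3$ to $\C^M\ox B_\alpha$ as $\sum_{i,j}\ket{\zeta_{ij}}\bra{i,j}$, where
\[
\zeta_{ij}=\sum_ke_k\ox\zeta_{ij}^k\in\cR(\sigma_\alpha).
\]
The space $R_2$ is spanned by real vectors. Hence the conditions on the rows of $X$ and of $X^\G$ say that
\begin{equation}\label{eq:rows}
(\zeta_{ij}^k)_{i,j}\in R_2\ox B_\alpha\ \mbox{ for each }k,\qquad
(\zeta_{ij}^k)_{k,j}\in R_2\ox B_\alpha\ \mbox{ for each }i.
\end{equation}

Let $i\ge3$. The first condition gives $\zeta_{ij}^k=(b_i)_j\eta^k$ for some $\eta^k\in B_\alpha$. The second, with (\ref{eq:line}), gives $\eta^k=0$ for $k\ne i$. So $\zeta_{ij}=0$ by Definition \ref{def:att} (b). Exchanging the roles of $i$ and $k$, we also get $\zeta_{ij}^k=0$ for $i<3\le k$.

Now let $i<3$. By (\ref{eq:rows}), only $\zeta_{ii}$ and $\zeta_{i,i+1}$ can be nonzero, they lie in $Z_i$ and $Z_{i+1}$, and $\phi(\zeta_{ii}+\zeta_{i,i+1})=0$. They vanish by Definition \ref{def:att} (c). This proves the claim.

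As the $\sigma_\alpha$ are extreme, they and the $M+3$ projectors form a basis of $\cV(R,S)$. This family satisfies (C1) and (C2).

\emph{Step 4: perturbation.} Denote the hexagon vectors by $a_j\ox c_j$. The $c_j$ span $\R^3$, so $\sum_{i\ge3}e_i\ox b_i=\sum_ja_j'\ox c_j$ for some real $a_j'$. For small $\varepsilon>0$, the $M+3$ vectors
\[
(a_j-\varepsilon a_j')\ox c_j,\qquad\varepsilon\,e_i\ox b_i
\]
have sum zero. Rename them $u_j\ox v_j$. The $u_j$ are real and span $\C^M$.

Take $z_\alpha$ from Definition \ref{def:att} (a), and write $\sum z_\alpha=\sum u_j\ox v_j'$. For $0<\eta\ll\varepsilon$, the vectors
\[
u_j\ox(v_j-\eta v_j'),\qquad\eta z_\alpha
\]
have sum zero. The projectors onto these product vectors are $\G$-invariant, and they are as close as we wish to those of Step 2. Together with the $\sigma_\alpha$, they satisfy (C3).

A small perturbation cannot lower $\dim R$ or $\dim S$, and (C3) prevents them from growing. So (C1) persists, and $R$ and $S$ move only slightly. Then (C2) persists by semicontinuity, and the sum of the family is still an $M\times N$ state. Lemma \ref{le:circuit} gives an extreme state $\rho$ with
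\[
\rank\rho^\G=M+1+\sum\rank\sigma_\alpha^\G.
\]
Since $\sum\dim B_\alpha=N-3$, the state $\rho^\G$ has the required rank.
\end{proof}

For $M=N=3$ this construction yields a real $\G$-invariant extreme state of rank four. We call it the \emph{hexagon state}.

\subsection{Proof of Theorem \ref{thm:main} (iii)}

The pure product state defined by $a\ox e$ is attachable on $\C^M\ox\C e$ whenever $a$ is real and has no zero coordinate. It contributes zero to the sum in Proposition \ref{prop:glue}. If $\sigma$ is attachable on $\C^M\ox B$, then $\cR(\sigma)\cap(a\ox B)=0$ for general real $a$, since this condition is Zariski open and holds for $a=e_0$. So unused dimensions of $\C^N$ can always be filled with general product states of this kind.

For $k\ge3$ put $m_k=\min(M,k)$ and $J(k)=\mu(m_k,k)-k$. We claim that
\begin{equation}\label{eq:step}
J(k)-J(k-1)\le3m_k\qquad(k\ge4).
\end{equation}
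Let $\nu=km_k$ and $\nu'=(k-1)m_{k-1}$, so that $\nu-\nu'\le2m_k-1$. The two radicands in (\ref{eq:mu}) are at least $\nu^2/2$ and $\nu'^2/2$, and the first exceeds the second by at most $\nu^2-\nu'^2$. Hence $\mu$ increases by at most $\sqrt2(\nu-\nu')+1\le3m_k$, which proves (\ref{eq:step}).

Let $N$ be large, and write the required rank as $r=M+N-2+j$. Then $0\le j\le J(N)-M+2$. There are three cases.

\emph{Case 1: $j>J(N-3)$.} By (\ref{eq:step}), $j>J(N)-9M$. So $r\ge\mu(M,N)-10M$, and Corollary \ref{cor:top} applies.

\emph{Case 2: $J(N_1)<j\le J(N-3)$.} Let $k>N_1$ be least with $J(k)\ge j$. Then $k\le N-3$, and $J(k)-j<3m_k$ by (\ref{eq:step}). Corollary \ref{cor:top} gives an attachable $m_k\times k$ state $\sigma$ with $\rank\sigma^\G=k+j$. It remains attachable when viewed on $\C^M\ox\C^k$. Apply Proposition \ref{prop:glue} to $\sigma$ and $N-3-k$ product states.

\emph{Case 3: $j\le J(N_1)$.} Here $j\le N_1^2$, an absolute constant. For $j=0$, apply Proposition \ref{prop:glue} to product states alone.

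If $j\ge1$ and $M\le5$, let $l$ be the least positive integer with $l(2n-l)\ge r^2-1$. Then $l=\gamma N+O(1)$, and Theorem \ref{thm:smallM} gives an extreme state of rank $r$.

If $j\ge1$ and $M\ge6$, take $j$ copies of the hexagon state, and embed their first factors in $\C^M$ by general real injections. The subspaces $A_\alpha$ then have zero intersection with one another and with ${\rm span}\{e_0,e_1,e_2\}$, and they contain no $e_i$. Being $\G$-invariant, these states are attachable, and they satisfy (\ref{eq:cross}). Each contributes $4-3=1$ to the sum. Apply Proposition \ref{prop:glue} to them and $N-3-3j$ product states.

All the lower bounds imposed on $N$ are absolute. This completes the proof. \hfill$\square$

\section{Some open problems}\label{sec:open}

The constant $N_0$ given by our proof is large. For small systems the estimates of Sec.~\ref{sec:large} are too weak, but we know of no obstruction.

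\textbf{Problem 1.} \emph{Does the conclusion of Theorem \ref{thm:main} (iii) hold for all $M,N\ge3$?}

Theorem \ref{thm:largeM} attains the bound of Proposition \ref{prop:crit} only when one of the two ranks is much smaller than the other.

\textbf{Problem 2.} \emph{For $M,N\ge3$, is every pair $(r,s)$ with $r,s\ge M+N-1$ and $r^2+s^2\le M^2N^2+1$ the birank of an extreme $M\times N$ state?}

\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{prop:count}.}
Let $\lambda=\dim\cL$ and $a\ge1$. Let $Y_a$ be the variety of pairs $(U,W)$ with $U$ of size $a\times n_1$, $W\in\cL$ and $UW=0$. Its part with $\rank W=k$ has dimension $\delta_\cL(k)+a(n_1-k)$.

Let $\Omega_j$ be the set of $U$ for which the map $W\mapsto UW$ on $\cL$ has a $j$-dimensional kernel. Over $\Omega_j$, the varieties $Y_a$ and $X_a(\cL)$ are vector bundles of ranks $j$ and $an_2-\lambda+j$. Comparing dimensions, as in \cite{kmz20}, we obtain
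\begin{equation}\label{eq:GR}
{\rm codim}\,X_a(\cL)=\lambda-\Delta_a,\qquad\Delta_a=\max_{k\ge0}\,(\delta_\cL(k)-ak).
\end{equation}

(i) Take $a=r$. By hypothesis, the part of $Y_r$ with $W\ne0$ has dimension less than $rn_1$. So $\dim\Omega_j+j<rn_1$ for $j\ge1$. Hence the part of $X_r(\cL)$ over these $\Omega_j$ has codimension greater than $\lambda$. But $X_r(\cL)$ is defined by $\lambda$ equations, so each of its components has codimension at most $\lambda$. Thus the part over $\Omega_0$ is dense.

(ii) Let $w=\lambda-r^2+1\ge0$. Let $Z$ be the set of pairs $(U,V)$ for which the map $W\mapsto UWV$, from $\cL$ to the $r\times r$ matrices, is not surjective. It contains $(0,0)$. It is the locus where an $r^2\times\lambda$ matrix of polynomials has rank at most $r^2-1$, so ${\rm codim}\,Z\le w$.

A pair lies in $Z$ exactly when there is a nonzero $r\times r$ matrix $G$ with
\begin{equation}\label{eq:ann}
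\tr(GUWV)=0\qquad\mbox{for all }W\in\cL.
\end{equation}
If $G$ has rank $a$, write $G=G_1G_2$ with inner dimension $a$. Then (\ref{eq:ann}) says that $(G_2U,VG_1)\in X_a(\cL)$. By (\ref{eq:GR}), this has codimension $\lambda-\Delta_a$ in $(U,V)$.

Up to scalars, the matrices $G$ of rank $a$ form a variety of dimension $r^2-(r-a)^2-1$. For $a<r$, the pairs that admit such a $G$ therefore have codimension at least
\[
w+(r-a)^2-\Delta_a,
\]
which exceeds $w$ by (\ref{eq:key}). Hence at some point of $Z$ every nonzero solution $G$ of (\ref{eq:ann}) is invertible.

A complex space of square matrices of dimension at least two contains a nonzero singular matrix. So at this point $G$ is unique up to a scalar. Consequently $(GU)\cL V=\slr$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{le:trace}.}
Let $W$ be a smooth point of a component of largest dimension, and let $X$ be a tangent vector at $W$. Then $PXQ$ is tangent to the manifold of matrices of rank $k$, so it maps $\ker PWQ$ into $\cR(PWQ)$.

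Let $P'$ project onto $\cR(P)\cap\cR(PWQ)^\perp$, and let $Q'$ project onto $\cR(Q)\cap\ker PWQ$. Their kernels have dimensions $p+k$ and $q+k$. Since $P'XQ'=0$, the Hilbert--Schmidt norms satisfy
\[
\|X\|^2\le\|(I-P')X\|^2+\|X(I-Q')\|^2.
\]
Sum this over an orthonormal basis of the tangent space, and on the right side extend that basis to an orthonormal basis of $\cL$. We find that the dimension is at most
\[
\tr\Big((I-P')\sum W_iW_i^\dg\Big)+\tr\Big((I-Q')\sum W_i^\dg W_i\Big)\le g(p+k)+g(q+k),
\]
as required. \hfill$\square$

\end{document}
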